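\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{propositionB}{Proposition~B}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\renewcommand{\P}{\mathcal P}
\renewcommand{\S}{\mathcal S}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pretr}{\mathrm{pretr}}
\newcommand{\Hqe}{\mathrm{Hqe}}
\newcommand{\Hom}{\mathrm{Hom}}
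\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\iso}{\xrightarrow{\sim}}

\begin{document}
\title[A short proof of the Embedding Theorem]{Exact dg categories: a short proof of the Embedding Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xiaofa Chen's theorem that a connective exact dg category embeds into its bounded dg derived category, with extension-closed image and with the same extension groups.
The abelian category of defects and the t-structure on the acyclic objects are replaced by one induction, whose step consists of a deflation and a mapping cone.
No sheaf theory is used.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Exact dg categories were introduced by Chen \cite{ChenI} as dg enhancements of the extriangulated categories of Nakaoka--Palu \cite{NakaokaPalu19}.
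An exact dg category $(\A,\S)$ is an additive dg category $\A$ together with a class $\S$ of homotopy short exact sequences, the conflations, subject to axioms modelled on Quillen's.
The equivalence classes of conflations form a bifunctor $\mathbb E$ on $H^0(\A)$.
We write $\Hqe$ for the homotopy category of small dg categories, in which the quasi-equivalences are inverted.

The purpose of this note is to give a simpler proof of the main theorem of \cite{ChenII}.

\begin{theoremA}[Chen; Theorem~\ref{main}]
Every small exact dg category $(\A,\S)$ admits an exact morphism $F:\A\rightarrow \D^b_{\dg}(\A,\S)$ in $\Hqe$ which is universal among the exact morphisms with pretriangulated target.
Put $\D^b(\A,\S)=H^0(\D^b_{\dg}(\A,\S))$. When $\A$ is connective, $F$ induces
\begin{itemize}
\item[1)] a quasi-equivalence $\tau_{\leq 0}\A\rightarrow\tau_{\leq 0}\D'$, where $\D'$ is an extension-closed full dg subcategory of $\D^b_{\dg}(\A,\S)$;
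\item[2)] bijections $\mathbb E(C,A)\iso \Ext^1_{\D^b(\A,\S)}(FC,FA)$, natural in $C,A\in H^0(\A)$.
\end{itemize}
\end{theoremA}

We keep Chen's construction. Thus $\D^b(\A,\S)$ is the Verdier quotient $\tr(\A)/\N$ of the triangulated hull of $\A$ by the triangulated subcategory generated by the totalizations of the conflations.
The universal property is formal, and the difficulty lies in computing morphisms in this quotient.

We know of two earlier methods.
The first is used by Klemenc \cite{Klemenc22} for exact $\infty$-categories and by Chen for exact dg categories.
It identifies the totalizations with certain $H^0(\A)$-modules, the defects, and shows that these are stable under extensions, kernels and cokernels.
For this, one lifts morphisms of defects to morphisms of conflations, factors the latter and applies diagram lemmas, cf.~\cite[Lemmas 3.10 and 3.11]{ChenII}.
The outcome is a bounded t-structure on $\N$, which serves to truncate roofs, cf.~also \cite{SaunierWinges25}.
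The second method is due to Nielsen--Winges \cite[Theorems 2.7 and 2.11]{NielsenWinges25}, again for $\infty$-categories.
It embeds the given category into additive sheaves and relies on the left exactness of $\infty$-categorical sheafification and on the theory of Grothendieck prestable $\infty$-categories.

Our proof uses much less information about $\N$.
An object of $\N$ has bounded cohomology, and each of its cohomology classes is annihilated by a deflation.
Both properties pass to extensions, so they only have to be checked on the generators.
They suffice for the following statement.

\begin{propositionB}[Proposition~\ref{prop:factor}]
Suppose that $\A$ is connective. In $\tr(\A)$, each morphism from an object of $\A$ to an object of $\N$ factors through some $M\in\N$ such that $\Hom(M,\Sigma^iZ)=0$ for all $Z\in\A$ and $i\leq 1$.
\end{propositionB}

The proof is an induction on the lower cohomological bound of the target, and Theorem~A then follows by the calculus of fractions.
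We never form a kernel, a cokernel or a truncation of a module, and we need neither t-structures nor sheaves.
Apart from standard facts on dg and triangulated categories, we only quote from \cite{ChenI} the definitions and the basic properties of the bifunctor $\mathbb E$ which occurs in the statement.
No result of \cite{ChenII} is assumed.
The earlier methods have by-products which ours does not give, namely the t-structure on $\N$ and a presentable envelope; these are not part of Theorem~A.

Several ingredients are taken from earlier work.
Lemmas~\ref{lem:universal} and~\ref{lem:generators} and the definition of the connecting morphism are those of \cite[Section 3]{ChenII}; we include their proofs.
Annihilating classes by deflations is the basic device in the Gabriel--Quillen embedding theorem, cf.~\cite[Appendix A]{Keller90} and \cite[A.7]{ThomasonTrobaugh90}.
Our treatment of $\Ext^1$ is the usual argument from that theorem, which also appears in \cite[Lemma 2.9 and Theorem 2.11]{NielsenWinges25}.
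Deducing full faithfulness from a factorization property goes back to Verdier \cite{Verdier96}.
The induction is a form of dimension shifting, like the resolutions by deflations behind Keller's criterion \cite[Theorem 12.1]{Keller96}.
A related iteration, which relies on the t-structure, is used for left stable dg categories in \cite{Chen26}.
What we have not found elsewhere is the direct proof of Proposition~B, which makes the study of defects unnecessary.

Section~\ref{sec:prelim} fixes the notation and states the results we quote.
Section~\ref{sec:embedding} contains the proof.

\section{Preliminaries}\label{sec:prelim}

All dg categories are small and linear over a commutative ring $k$.

\subsection{Dg categories and their quotients}
For a dg category $\A$, let $\pretr(\A)$ be its pretriangulated hull and put $\tr(\A)=H^0(\pretr(\A))$.
We regard $\A$ as a full dg subcategory of $\pretr(\A)$.
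An undecorated $\Hom$ always refers to $\tr(\A)$, so that $\Hom(C,\Sigma^iA)=H^i\A(C,A)$ for $A,C\in\A$.
One calls $\A$ \emph{connective} if these groups vanish for $i>0$.
The dg category $\tau_{\leq0}\A$ is obtained by truncating all Hom complexes.
We use the following standard facts.
\begin{itemize}
\item[(D1)] Every dg category is quasi-equivalent to a cofibrant one. If $\A$ is cofibrant, then the Hom complexes of $\A$, and hence those of $\pretr(\A)$, are cofibrant over $k$, and every morphism in $\Hqe$ with source $\A$ is represented by a dg functor \cite{Tabuada05,Toen07}.
\item[(D2)] If $\B$ is pretriangulated, i.e.,~if $\B\rightarrow\pretr(\B)$ is a quasi-equivalence, then the restriction map $\Hqe(\pretr(\A),\B)\rightarrow\Hqe(\A,\B)$ is bijective, cf.~\cite{BondalKapranov90} and \cite[4.5]{Keller06}.
\item[(D3)] Let $\P$ be pretriangulated with cofibrant Hom complexes, let $\N\subseteq H^0(\P)$ be a triangulated subcategory, and let $\N_{\dg}\subseteq\P$ be the full dg subcategory with the same objects. The Drinfeld quotient $\P/\N_{\dg}$ is pretriangulated, and the dg functor $\P\rightarrow\P/\N_{\dg}$ induces a triangle equivalence $H^0(\P)/\N\iso H^0(\P/\N_{\dg})$. For each $\B$, it identifies $\Hqe(\P/\N_{\dg},\B)$ with the set of $G\in\Hqe(\P,\B)$ such that $H^0(G)$ annihilates $\N$ \cite{Drinfeld04,Tabuada10}.
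\item[(D4)] Let $Q:\mathcal T\rightarrow\mathcal T/\N$ be a Verdier quotient. Each morphism of $\mathcal T/\N$ has the form $Q(s)^{-1}Q(g)$, where the cone of $s$ lies in $\N$. We have $Q(g)=0$ if and only if $g$ factors through an object of $\N$ \cite{Verdier96}.
\end{itemize}

\subsection{Exact dg categories}
We follow \cite[Sections 3 and 4]{ChenI}.
A \emph{3-term h-complex} $X$ over $\A$ is a diagram
\begin{equation}\label{eq:X}
\begin{tikzcd}
A\ar[r,"f"]\ar[rr,bend right=8ex,"h"swap]&B\ar[r,"j"]&C
\end{tikzcd}
\end{equation}
in which $f$ and $j$ are closed of degree $0$, and $h$ has degree $-1$ and satisfies $d(h)=-jf$.
In $\pretr(\A)$ we have the objects and closed morphisms
\[
U=\Cone(f),\quad K=\Cone(j),\quad q=[-h,\,j]:U\rightarrow C,\quad v=\begin{bmatrix}-f\\-h\end{bmatrix}:\Sigma A\rightarrow K.
\]
The cones of $q$ and of $v$ are the same twisted complex, with terms $\Sigma^2A$, $\Sigma B$ and $C$.
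This is the \emph{totalization} $N_X$ of $X$. So there are triangles in $\tr(\A)$
\begin{equation}\label{eq:triangles}
U\xrightarrow{q}C\xrightarrow{\pi}N_X\rightarrow\Sigma U
\qquad\text{and}\qquad
\Sigma A\xrightarrow{v}K\rightarrow N_X\rightarrow\Sigma^2A.
\end{equation}
Since $j$ factors through $q$, we have $\pi j=0$.
One says that $X$ is a \emph{homotopy short exact sequence} if, for all $Z\in\A$ and $i\leq 0$, the morphisms $v$ and $q$ induce bijections
\begin{align}
\Hom(Z,\Sigma^iA)&\iso\Hom(Z,\Sigma^{i-1}K),\label{eq:left}\\
\Hom(C,\Sigma^iZ)&\iso\Hom(U,\Sigma^iZ).\label{eq:right}
\end{align}

The 3-term h-complexes are the objects of a category $\mathcal H_{3t}(\A)$.
A morphism $X\rightarrow X'$ is represented by closed morphisms $r_0:A\rightarrow A'$, $r_1:B\rightarrow B'$, $r_2:C\rightarrow C'$ of degree $0$ and by morphisms $s_1$, $s_2$, $t$ of degrees $-1$, $-1$, $-2$ with
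\begin{equation}\label{eq:morphism}
\begin{gathered}
d(s_1)=f'r_0-r_1f,\qquad d(s_2)=j'r_1-r_2j,\\
d(t)=r_2h-h'r_0-s_2f-j's_1.
\end{gathered}
\end{equation}
We call the classes of $r_0$ and $r_2$ in $H^0(\A)$ the \emph{ends} of the morphism.

Suppose that $H^0(\A)$ is additive.
An \emph{exact structure} \cite[Definition 4.1]{ChenI} is an isomorphism-closed class $\S$ of homotopy short exact sequences satisfying the axioms below.
Its members \eqref{eq:X} are the \emph{conflations}, and the morphisms $f$ and $j$ occurring in them are the \emph{inflations} and the \emph{deflations}.
\begin{itemize}
\item[Ex0] The identity of the zero object is a deflation.
\item[Ex1] The deflations are closed under composition.
\item[Ex2] A deflation has a homotopy pullback along each closed morphism of degree $0$, and this pullback is a deflation.
\item[Ex2$^{op}$] The dual of Ex2 holds for inflations.
\end{itemize}
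From Ex2 we shall only use the following consequence: for a deflation $j':B'\rightarrow C'$ and a morphism $c:C\rightarrow C'$ in $H^0(\A)$, there is a deflation $j:B\rightarrow C$ such that $cj$ factors through $j'$ in $H^0(\A)$.
Taking $j'=\Id_0$, we see that every object is the target of a deflation.

A morphism in $\Hqe$ between exact dg categories is \emph{exact} if it preserves conflations.
A full dg subcategory is \emph{extension-closed} if it contains the middle term of each conflation whose outer terms it contains.
A pretriangulated dg category is always equipped with the exact structure consisting of all homotopy short exact sequences \cite[Example 4.7]{ChenI}.

Two conflations with outer terms $A$ and $C$ are \emph{equivalent} if they are linked by a morphism with ends $(\Id_A,\Id_C)$.
The set of equivalence classes $[X]$ is denoted by $\mathbb E(C,A)$ \cite[Definition 4.14]{ChenI}.
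We need two facts from \cite[Section 4]{ChenI}.
\begin{itemize}
\item[(E1)] $\mathbb E$ is a biadditive functor $H^0(\A)^{op}\times H^0(\A)\rightarrow\mathrm{Ab}$. By construction, $a_*[X]$ is the class of a conflation $X'$ admitting a morphism $X\rightarrow X'$ with ends $(a,\Id)$, and $c^*[X]$ is the class of a conflation $X''$ admitting a morphism $X''\rightarrow X$ with ends $(\Id,c)$.
\item[(E2)] If the inflation of $X$ is a split monomorphism in $H^0(\A)$, then $[X]=0$ \cite[Proposition 4.19]{ChenI}.
\end{itemize}
Exact structures and their bifunctors $\mathbb E$ are transported along quasi-equivalences \cite[Remark 4.5 b)]{ChenI}.

\section{The embedding theorem}\label{sec:embedding}

We fix an exact dg category $(\A,\S)$. After a cofibrant replacement, we may and will suppose that $\A$ is cofibrant.

\begin{theorem}[{\cite[Theorem 3.1]{ChenII}}]\label{main}
There are a pretriangulated dg category $\D^b_{\dg}(\A,\S)$ and an exact morphism $F:\A\rightarrow\D^b_{\dg}(\A,\S)$ in $\Hqe$ through which each exact morphism from $\A$ to a pretriangulated dg category factors uniquely.
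When $\A$ is connective, $F$ induces
\begin{itemize}
\item[1)] a quasi-equivalence $\tau_{\leq 0}\A\rightarrow\tau_{\leq 0}\D'$, where $\D'$ is an extension-closed full dg subcategory of $\D^b_{\dg}(\A,\S)$;
\item[2)] isomorphisms of abelian groups $\mathbb E(C,A)\iso \Ext^1_{\D^b(\A,\S)}(FC,FA)$, natural in $C,A\in H^0(\A)$.
\end{itemize}
\end{theorem}

The proof is completed after Proposition~\ref{prop:factor}.

\subsection{The universal morphism}
Let $\N\subseteq\tr(\A)$ be the closure under extensions of the objects $\Sigma^mN_X$, where $X\in\S$ and $m\in\mathbb Z$.
It is a triangulated subcategory. Put
\[
\D^b_{\dg}(\A,\S)=\pretr(\A)/\N_{\dg}
\]
and let $F:\A\rightarrow\D^b_{\dg}(\A,\S)$ be the canonical dg functor.
We abbreviate $\D^b(\A,\S)=H^0(\D^b_{\dg}(\A,\S))$ to $\D$ and identify it with $\tr(\A)/\N$ by (D3).
We write $Q:\tr(\A)\rightarrow\D$ for the quotient functor, and we omit $F$ and $Q$ on objects.

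\begin{lemma}\label{lem:universal}
For each pretriangulated dg category $\B$, composition with $F$ is a bijection from $\Hqe(\D^b_{\dg}(\A,\S),\B)$ onto the set of exact morphisms $\A\rightarrow\B$. In particular, $F$ is exact.
\end{lemma}
\begin{proof}
A 3-term h-complex over $\B$ is a conflation if and only if its totalization vanishes in $\tr(\B)$.
Indeed, if the totalization vanishes, then $q$ and $v$ are invertible.
Conversely, each object of $\tr(\B)$ is isomorphic to an object of $\B$, so \eqref{eq:left} and the Yoneda lemma force $v$ to be invertible.

By (D1), a morphism $\A\rightarrow\B$ is represented by a dg functor $G$.
Its unique extension to $\pretr(\A)$, cf.~(D2), is $\pretr(G)$ followed by the inverse of $\B\rightarrow\pretr(\B)$.
Since $\pretr(G)$ sends $N_X$ to $N_{GX}$, the morphism $G$ is exact if and only if its extension annihilates $\N$.
Now apply (D3).
\end{proof}

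The criterion at the start of this proof also shows that all morphisms between pretriangulated dg categories are exact. So the factorizations through $F$ are exact as well.

Let $X$ be a conflation \eqref{eq:X} and let $p=[1,\,0]:U\rightarrow\Sigma A$ be the projection.
The morphism $Q(q)$ is invertible, so the standard triangle of $f$ gives a triangle in $\D$
\begin{equation}\label{eq:connecting}
A\xrightarrow{Q(f)}B\xrightarrow{Q(j)}C\xrightarrow{\partial_X}\Sigma A,\qquad \partial_X=Q(p)Q(q)^{-1}.
\end{equation}

\begin{lemma}\label{lem:connecting}
The rule $[X]\mapsto\partial_X$ defines a group homomorphism $\partial:\mathbb E(C,A)\rightarrow\Hom_{\D}(C,\Sigma A)$, which is natural in $C$ and $A$.
\end{lemma}
\begin{proof}
Consider a morphism of conflations $X\rightarrow X'$. By \eqref{eq:morphism}, the morphism
\[
r=\begin{bmatrix}r_0&0\\-s_1&r_1\end{bmatrix}:U\rightarrow U'
\]
is closed and satisfies $p'r=\Sigma(r_0)p$ and $q'r-r_2q=d([t,\,s_2])$.
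Hence $\Sigma Q(r_0)\circ\partial_X=\partial_{X'}\circ Q(r_2)$.
This shows that $\partial$ is well defined and, by (E1), natural.
A natural map between the underlying sets of two additive functors on an additive category is additive.
\end{proof}

\subsection{Morphisms into the category $\N$}
From now on, $\A$ is connective. We begin with the generators of $\N$.

\begin{lemma}\label{lem:generators}
Let $X$ be a conflation \eqref{eq:X} and let $Z\in\A$.
\begin{itemize}
\item[a)] We have $\Hom(Z,\Sigma^iN_X)=0$ for $i\neq0$, and each morphism $Z\rightarrow N_X$ factors through $\pi:C\rightarrow N_X$.
\item[b)] We have $\Hom(N_X,\Sigma^iZ)=0$ for $i\leq1$.
\end{itemize}
\end{lemma}
\begin{proof}
Writing $(-,-)$ for $\Hom$, we get from \eqref{eq:triangles} the exact sequences
\begin{gather*}
(Z,\Sigma^{i+1}A)\rightarrow(Z,\Sigma^iK)\rightarrow(Z,\Sigma^iN_X)\rightarrow(Z,\Sigma^{i+2}A)\rightarrow(Z,\Sigma^{i+1}K),\\
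(C,\Sigma^{i-1}Z)\rightarrow(U,\Sigma^{i-1}Z)\rightarrow(N_X,\Sigma^iZ)\rightarrow(C,\Sigma^iZ)\rightarrow(U,\Sigma^iZ).
\end{gather*}
Take $i\leq-1$ in the first one and $i\leq1$ in the second one.
By \eqref{eq:left} and \eqref{eq:right}, the leftmost maps are bijective.
So are the rightmost maps, except possibly for the largest value of $i$, where their source is zero because $\A$ is connective.
Hence the middle terms vanish. This proves b), and a) for $i<0$.

For $i\geq0$, connectivity gives $(Z,\Sigma^{i+1}U)=0$, since $U$ is an extension of $\Sigma A$ by $B$.
So $(Z,\Sigma^iC)\rightarrow(Z,\Sigma^iN_X)$ is surjective, and its source is zero if $i>0$.
\end{proof}

\begin{lemma}\label{lem:efface}
Each $N\in\N$ has the following properties.
\begin{itemize}
\item[a)] There is an $n\geq0$ such that $\Hom(Z,\Sigma^iN)=0$ for all $Z\in\A$ and $i\leq-n$.
\item[b)] For each $C\in\A$ and each $x:C\rightarrow N$, there is a deflation $j:B\rightarrow C$ such that $xj=0$.
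\end{itemize}
\end{lemma}
\begin{proof}
First let $N=\Sigma^mN_{X'}$, where $X'$ is a conflation with deflation $j':B'\rightarrow C'$.
We use Lemma~\ref{lem:generators}~a), which gives a) at once.
If $m\neq0$, then $x=0$ and any deflation onto $C$ will do.
If $m=0$, then $x=\pi'c$ for some $c:C\rightarrow C'$.
By Ex2, there is a deflation $j$ such that $cj$ factors through $j'$, and $xj=0$ because $\pi'j'=0$.

Now let $N'\rightarrow N\rightarrow N''\rightarrow\Sigma N'$ be a triangle in which $N'$ and $N''$ have both properties.
Clearly $N$ satisfies a).
Given $x:C\rightarrow N$, choose a deflation $j_1$ which annihilates the composite $C\rightarrow N''$.
Then $xj_1$ lifts to $N'$, and the lift is annihilated by a deflation $j_2$.
Thus $xj_1j_2=0$, and $j_1j_2$ is a deflation by Ex1.
\end{proof}

\begin{notation}
Let $\M$ be the class of objects $M\in\N$ such that $\Hom(M,\Sigma^iZ)=0$ for all $Z\in\A$ and $i\leq1$.
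It is stable under $\Sigma$ and under extensions. By Lemma~\ref{lem:generators}~b), it contains $N_X$ for each conflation $X$.
\end{notation}

\begin{proposition}\label{prop:factor}
Each morphism $x:C\rightarrow N$ in $\tr(\A)$ with $C\in\A$ and $N\in\N$ factors through an object of $\M$.
\end{proposition}
\begin{proof}
We argue by induction on an integer $n$ as in Lemma~\ref{lem:efface}~a), for all $C$ and $N$ at once.
If $n=0$, then $x=0$.

Let $n>0$. By Lemma~\ref{lem:efface}~b), there is a conflation $X$ as in \eqref{eq:X} with $xj=0$.
So $x$ extends along $C\rightarrow K=\Cone(j)$ to a morphism $y:K\rightarrow N$.
The object $\Sigma^{-1}N$ satisfies Lemma~\ref{lem:efface}~a) with $n-1$ in place of $n$.
Hence the induction hypothesis applies to $\Sigma^{-1}(yv):A\rightarrow\Sigma^{-1}N$.
As $\Sigma\M\subseteq\M$, we obtain a commutative square
\[
\begin{tikzcd}
\Sigma A\ar[r,"v"]\ar[d,"a"swap]&K\ar[d,"y"]\\
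M'\ar[r,"b"swap]&N
\end{tikzcd}
\]
with $M'\in\M$. Let $M$ be the cone of $[v,\,-a]^{\intercal}:\Sigma A\rightarrow K\oplus M'$.
Since the square commutes, $[y,\,b]$ factors through $M$, and hence so does $x$.
The composite of $[v,\,-a]^{\intercal}$ with the projection $K\oplus M'\rightarrow K$ is $v$, whose cone is $N_X$.
So the octahedral axiom gives a triangle
\[
M'\rightarrow M\rightarrow N_X\rightarrow\Sigma M',
\]
and therefore $M\in\M$.
\end{proof}

\begin{example}
If $\A$ is a Quillen exact category, the induction produces, up to homotopy equivalence, an acyclic complex
$A_n\rightarrow B_n\rightarrow\cdots\rightarrow B_1\rightarrow C$ with $C$ in degree $0$, obtained by splicing $n$ conflations.
In general, the cone $M$ takes the place of the splice.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
The universal property is Lemma~\ref{lem:universal}.
Suppose that $\A$ is connective and let $A,C\in\A$.
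By (D4), each morphism $\varphi:C\rightarrow\Sigma^iA$ in $\D$ can be written as $\varphi=Q(s)^{-1}Q(g)$ for a diagram in $\tr(\A)$
\begin{equation}\label{eq:roof}
\begin{tikzcd}
&C\ar[d,"g"]&&\\
\Sigma^iA\ar[r,"s"]&Y\ar[r,"e"]&N\ar[r,"w"]&\Sigma^{i+1}A
\end{tikzcd}
\end{equation}
whose row is a triangle with $N\in\N$.

\smallskip
(1) \emph{For $i\leq0$, the map $Q:\Hom(C,\Sigma^iA)\rightarrow\Hom_{\D}(C,\Sigma^iA)$ is bijective.}

A morphism in its kernel factors through an object of $\N$.
By Proposition~\ref{prop:factor}, it then factors through an object of $\M$, and so it is zero.

Now let $\varphi$ be given by \eqref{eq:roof}.
By Proposition~\ref{prop:factor}, we have $eg=ba$ with $a:C\rightarrow M$, $b:M\rightarrow N$ and $M\in\M$.
Since $i+1\leq1$, we have $wb=0$, so $b=eb'$ for some $b':M\rightarrow Y$.
Then $e(g-b'a)=0$, so $g-b'a=sg'$ for some $g':C\rightarrow\Sigma^iA$.
As $M$ vanishes in $\D$, we get $Q(g)=Q(s)Q(g')$, that is, $\varphi=Q(g')$.

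\smallskip
(2) \emph{The homomorphism $\partial:\mathbb E(C,A)\rightarrow\Hom_{\D}(C,\Sigma A)$ is bijective.}

Suppose that $\partial_X=0$. Then $Q(f)$ is a split monomorphism by \eqref{eq:connecting}.
By (1), $f$ is a split monomorphism in $H^0(\A)$, and $[X]=0$ by (E2).

Now let $\varphi$ be given by \eqref{eq:roof} with $i=1$.
By Lemma~\ref{lem:efface}~b), there is a conflation $X'$, with terms $A'$, $B'$, $C$ and deflation $j'$, such that $egj'=0$.
So $gj'$ factors through $s$.
Since $\Hom(B',\Sigma A)=0$, it follows that $gj'=0$, and hence $\varphi\circ Q(j')=0$.
By the triangle \eqref{eq:connecting} of $X'$, we have $\varphi=\Sigma\alpha\circ\partial_{X'}$ for some $\alpha:A'\rightarrow A$ in $\D$.
By (1), $\alpha=Q(a)$ for a morphism $a$ of $H^0(\A)$.
The naturality of $\partial$ gives $\varphi=\partial(a_*[X'])$.
Together with Lemma~\ref{lem:connecting}, this proves 2).

\smallskip
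(3) Let $\D'\subseteq\D^b_{\dg}(\A,\S)$ be the full dg subcategory of the objects which are isomorphic in $\D$ to an object of $\A$.
By (1), the dg functor $\tau_{\leq0}\A\rightarrow\tau_{\leq0}\D'$ induced by $F$ is a quasi-equivalence.
A conflation of $\D^b_{\dg}(\A,\S)$ with middle term $E$ and outer terms in $\D'$ gives a triangle $A\rightarrow E\rightarrow C\xrightarrow{\varphi}\Sigma A$ in $\D$ with $A,C\in\A$.
By (2), we have $\varphi=\partial_X$ for a conflation $X$ of $\A$.
Comparing with \eqref{eq:connecting}, we find that $E$ is isomorphic in $\D$ to the middle term of $X$.
So $\D'$ is extension-closed, which proves 1).
\end{proof}

\begin{remark}
The argument for $\varphi\circ Q(j')=0$ in step (2) works unchanged for every $i\geq1$.
Thus each element of $\Ext^i_{\D}(C,A)$, $i\geq1$, is annihilated by a deflation onto $C$.
This property and its dual are the main step in the comparison of higher extension groups in \cite[Proposition 3.17]{ChenII}, where they are deduced from the t-structure on $\N$.
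\end{remark}

\end{document}
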